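\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{The transition matroid of a 4-regular graph:\\ a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi showed that the transitions of a 4-regular graph carry a binary matroid whose rank function gives the size of every circuit partition. We deduce this theorem in a few lines from the rank of an incidence matrix, without assuming the circuit-nullity formula or Kotzig's theorem. The same approach gives a self-contained proof of Traldi's characterization of the 4-regular graphs with isomorphic transition matroids.

\bigskip

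Mathematics Subject Classification. 05B35, 05C45, 05C50
\end{abstract}

\section{Introduction}

Our graphs are finite, and may have loops and parallel edges. An edge is a pair of half-edges, and a graph is 4-regular if there are four half-edges at every vertex. We write $c(G)$ for the number of connected components of a graph $G$. All vector spaces are over $GF(2)$. A finite family of vectors defines a binary matroid, in which the rank $r(A)$ of a subfamily $A$ is the dimension of its span.

Let $F$ be a 4-regular graph. A \emph{single transition} is a pair of half-edges at one vertex, and a \emph{transition} is a partition of the half-edges at a vertex into two single transitions. The three transitions at a vertex form its \emph{vertex triple}, and $\mathfrak{T}(F)$ is the set of all transitions. A \emph{circuit} is a closed trail, taken up to reversal and choice of starting point. A \emph{circuit partition} $P$ is a set of circuits that together use each edge once. It uses one transition at each vertex, and these transitions form the set $\tau(P)$.

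An \emph{Euler system} $C$ is a circuit partition with one circuit in each component. It gives names to the transitions at a vertex $v$. The one used by $C$ is $\phi_C(v)$, the other one that pairs entrances with exits is $\chi_C(v)$, and the third is $\psi_C(v)$. Distinct vertices $v,w$ are \emph{interlaced} if a circuit of $C$ visits them in the order $v,w,v,w$. Let $A_C$ be the $V(F)\times V(F)$ matrix with entry $1$ at interlaced pairs and $0$ elsewhere.

Our purpose is to give a simpler proof of the main theorem of Traldi's paper \cite{T}. We state it together with the description of the matroid in \cite[Section 2]{T}.

\begin{theorem}
\label{main}Let $F$ be a 4-regular graph with $n$ vertices. There is a binary matroid $M_\tau(F)$ of rank $n$ on $\mathfrak{T}(F)$ such that
\[
r(\tau(P))=n+c(F)-|P|
\]
for every circuit partition $P$. For every Euler system $C$, this matroid is represented by $(I\mid A_C\mid I+A_C)$, where the $v$ columns of the three blocks correspond to $\phi_C(v)$, $\chi_C(v)$ and $\psi_C(v)$.
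\end{theorem}

The displayed equation is the \emph{circuit-nullity formula}, versions of which go back to Brahana \cite{Br} and to Cohn and Lempel \cite{CL}. In \cite{T} the \emph{transition matroid} $M_\tau(F)$ is defined by the matrix. Its independence of $C$ is proved with Kotzig's theorem on transformations of Euler systems \cite{K}, and the formula is quoted. The proof of the formula in \cite{Tnew} uses Kotzig's theorem again, followed by an induction on $|P|$. Another approach, developed by Jaeger \cite{J}, Bouchet \cite{Bi}, Traldi \cite{Tsign} and Brijder and Traldi \cite{BT}, uses the touch-graph of $P$, whose vertices are the circuits of $P$. One projects closed walks of $F$ to the touch-graph, shows that the images span its cycle space, and identifies that space with a row space.

In Section 2 we represent a transition by a sum of two edges, taken modulo the cut space of $F$. The formula is then the subtraction
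\[
(2n-|P|)-(n-c(F)),
\]
and the matrix comes from a telescoping sum. The representation is not new. Traldi mentions it at the end of \cite[Section 2]{T}, without proving or using it, and it is dual to the cycle space descriptions in \cite{Bi, BT}. Our observation is that when it is taken as the definition, the theorem requires no transformation of Euler systems, no induction and no touch-graph.

The remaining sections apply the same representation to a second theorem of \cite{T}. It concerns three operations that reassemble half-edges into edges.

\begin{definition}
Let $\{h_1,h_1'\}$ and $\{h_2,h_2'\}$ be edges in different components of $F$. Replacing them by $\{h_1,h_2\}$ and $\{h_1',h_2'\}$ is a \emph{connected sum}. The inverse operation, available at any cut of two edges, is a \emph{separation}.
\end{definition}

\begin{definition}
\label{mutation}Suppose exactly four edges $\{x_i,y_i\}$, $1\le i\le4$, leave a vertex set $X$, with each half-edge $x_i$ at a vertex of $X$. Let $\pi\in S_4$ be a product of two disjoint transpositions. Replacing these edges by the edges $\{x_i,y_{\pi(i)}\}$ is a \emph{balanced mutation}.
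\end{definition}

\begin{theorem}
\label{iso}Two 4-regular graphs have isomorphic transition matroids if and only if, up to isomorphism, one is obtained from the other by connected sums, separations and balanced mutations.
\end{theorem}

The proof in \cite{T} cites two substantial results: the classification of graphs up to local complementation by isotropic matroids \cite{Tloc}, and Ghier's theorem on double occurrence words \cite{Gh}. Chmutov and Lando \cite{ChL} derive a version of the latter from Cunningham's split decomposition \cite{Cu} and Bouchet's uniqueness theorem for prime circle graphs \cite{Bp}. Our proof assumes none of these results. It does follow the earlier outline, in which one first preserves vertex triples \cite{Tloc}, then decomposes along small cuts \cite{ChL}, and reduces an indecomposable graph one vertex at a time \cite{Bp}. Sections 3 and 4 contain the lemmas, and Section 5 contains the induction.

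\section{Defining the transition matroid}

In this section we prove Theorem \ref{main}. We need one textbook fact.

\begin{lemma}
\label{incidence}The vectors $x+y$, for the edges $xy$ of a graph $G$, span a subspace of $GF(2)^{V(G)}$ of dimension $|V(G)|-c(G)$. It consists of the vertex sets that meet each component in an even number of vertices.
\end{lemma}

\begin{proof}
A vertex set is orthogonal to all these vectors if and only if no edge leaves it, that is, if and only if it is a union of components.
\end{proof}

We identify edge sets of $F$ with vectors in $GF(2)^{E(F)}$. Let $e(h)$ be the edge containing the half-edge $h$, and for a set $Z$ of half-edges let $e(Z)=\sum_{h\in Z}e(h)$. For $X\subseteq V(F)$, the \emph{cut} $\delta(X)$ is the set of edges with exactly one end in $X$. The cuts form a subspace $U(F)$, spanned by the vectors $\delta(v)$. These are the rows of the incidence matrix of $F$, so Lemma \ref{incidence} gives $\dim U(F)=n-c(F)$.

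If $\{s,s'\}$ is a transition at $v$, then
\begin{equation}
e(s)+e(s')=\delta(v). \label{star}
\end{equation}
Hence the following definition is unambiguous.

\begin{definition}
\label{matroid}For a transition $t=\{s,s'\}$, let $[t]$ be the class of $e(s)$ in $Q(F)=GF(2)^{E(F)}/U(F)$. The matroid $M_\tau(F)$ is the binary matroid defined by the vectors $[t]$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $A\subseteq\mathfrak{T}(F)$ contains at least one transition at every vertex. Let $L(A)$ be the graph whose vertices are the $2n$ edges of $F$, with $e(h)$ joined to $e(h')$ for each single transition $s=\{h,h'\}$ occurring in $A$. By Lemma \ref{incidence}, the corresponding vectors $e(s)$ span a space of dimension $2n-c(L(A))$. By (\ref{star}), this space contains $U(F)$. Therefore
\[
r(A)=\bigl(2n-c(L(A))\bigr)-\bigl(n-c(F)\bigr).
\]
The components of $L(\mathfrak{T}(F))$ correspond to those of $F$, so the matroid has rank $n$. The components of $L(\tau(P))$ are the circuits of $P$, so $r(\tau(P))=n+c(F)-|P|$.

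In particular, if $C$ is an Euler system then the $n$ transitions $\phi_C(w)$ form a basis. Follow $C$ from a departure from $v$ until the next arrival at $v$, and let the edges and intermediate vertices be $e_0,w_1,e_1,\dots,w_k,e_k$. The transition $\chi_C(v)$ pairs the first half-edge of this walk with the last. So in $Q(F)$,
\[
[\chi_C(v)]=e_0+e_k=\sum_{i=1}^k(e_{i-1}+e_i)=\sum_{i=1}^k[\phi_C(w_i)].
\]
A vertex that occurs twice in the last sum cancels, and the vertices that occur once are those interlaced with $v$. Finally, if $h_1,h_2,h_3$ are distinct half-edges at $v$, then the transitions at $v$ have vectors $e(h_1)+e(h_2)$, $e(h_2)+e(h_3)$ and $e(h_1)+e(h_3)$. These sum to zero, so $[\psi_C(v)]=[\phi_C(v)]+[\chi_C(v)]$. Thus $(I\mid A_C\mid I+A_C)$ lists the coordinates of all the vectors $[t]$ in our basis.
\end{proof}

This completes the proof of the main theorem. The rest of the paper concerns Theorem \ref{iso}, and from now on ``mutation'' means balanced mutation.

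\section{Relations and vertex triples}

Call a set of transitions a \emph{relation} if its vectors sum to zero. The relations are the disjoint unions of minimal dependent sets, so they determine the matroid and are determined by it. They form a space of dimension $2n$, which contains the vertex triples.

Suppose a set $Z$ of half-edges has an even number of members at each vertex. Wherever it has exactly two, they specify a transition. Let $\sigma(Z)$ be the set of these transitions. We call $Z$ an \emph{even subgraph} if it is also a union of edges. The next lemma is essentially Bouchet's description of the isotropic system of $F$ \cite{Bi}.

\begin{lemma}
\label{relations}A set $A$ with at most one transition at each vertex is a relation if and only if $A=\sigma(Z)$ for an even subgraph $Z$.
\end{lemma}

\begin{proof}
Form $Z_0$ by choosing a single transition from each member of $A$. Then $A$ is a relation if and only if $e(Z_0)\in U(F)$. The sets $Z$ with $\sigma(Z)=A$ are obtained by complementing $Z_0$ at some vertices, and complementing at $v$ adds $\delta(v)$ to $e(Z_0)$. So $A$ is a relation if and only if some such $Z$ has $e(Z)=0$, which says that $Z$ is a union of edges.
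\end{proof}

\begin{proposition}
\label{invariance}Connected sums, separations and mutations leave $M_\tau(F)$ unchanged.
\end{proposition}

\begin{proof}
Let $F'$ arise from $F$ by a connected sum or a mutation. The two relation spaces have the same dimension, and adding vertex triples to a relation reduces it to one with at most one transition at each vertex. It therefore suffices to turn any even subgraph $Z$ of $F$ into an even subgraph of $F'$ by complementing it at some vertices.

For a connected sum, complement $Z$ on one of the two components if necessary, so that it contains both of the old edges or neither. For a mutation, the set $J=\{i\mid x_i\in Z\}$ has even size, so $\pi(J)$ is $J$ or its complement. In the first case keep $Z$, and in the second complement it at every vertex of $X$.
\end{proof}

The following fact is due to Traldi \cite[Section 5]{Tloc}. We shorten its proof with a parity argument.

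\begin{lemma}
\label{triples}If $\Pi$ is a partition of $\mathfrak{T}(F)$ into three-element relations, then an automorphism of $M_\tau(F)$ carries $\Pi$ to the partition into vertex triples.
\end{lemma}

\begin{proof}
Call a member of $\Pi$ \emph{bad} if it is not a vertex triple. Assuming that there is a bad member, we find an automorphism that reduces their number. If a bad member contains two transitions at $v$, then its third element has the same vector as the third transition at $v$, and we interchange these two elements. So suppose that each bad member involves three vertices.

For an even subgraph $Z$, counting edges of $Z$ modulo $2$ defines a linear functional $f_Z$ on $Q(F)$. We have $f_Z([t])=1$ if and only if $\sigma(Z)$ contains a transition other than $t$ at the vertex of $t$. Let $B\ne B'$ be bad, and write $B=\sigma(Z)$ by Lemma \ref{relations}. Applying $f_Z$ to the relation $B'$ shows that $B$ and $B'$ share an even number of vertices, hence zero or two.

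Let a bad member have vertices $1,2,3$. Each of these vertices is involved in two further bad members, each of which involves exactly two of $1,2,3$. So there are three such members, with vertex sets $\{1,2,x\}$, $\{1,3,y\}$ and $\{2,3,z\}$. Any two of them share two vertices, so $x=y=z$. Call this vertex $4$. Let $B_j$ be the one of our four members that omits $j$, and for $i\ne j$ let $t_{ij}$ be its transition at $i$. Let $\theta$ interchange each $t_{ij}$ with $t_{ji}$ and fix all other transitions. It carries $B_j$ to the vertex triple of $j$.

It remains to see that $\theta$ is an automorphism. Let $R$ be the space of functions $t\mapsto f([t])$, where $f$ is a linear functional on $Q(F)$. This is the orthogonal complement of the relation space, so it suffices to show that $\theta$ preserves $R$. Given $g\in R$, put $m=g+g\circ\theta$. Then $m$ vanishes outside the twelve transitions $t_{ij}$, and $m(t_{ij})=m(t_{ji})$. Also $\sum_{j\ne i}m(t_{ij})=0$, since $B_i$ and the vertex triple of $i$ are relations. Thus $m$ describes an even subgraph of the complete graph on $\{1,2,3,4\}$, which is a sum of triangles. The triangle omitting $j$ is described by $f_Z$, where $\sigma(Z)=B_j$. Hence $m\in R$, and so $g\circ\theta\in R$.
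\end{proof}

\section{Edge cuts}

Write $d(X)=|\delta(X)|$, which is always even, and write $F[X]$ for the subgraph induced by $X$. We say that $F$ is \emph{4-edge-connected} if $d(X)\ge4$ for every nonempty proper subset $X$ of $V(F)$. It is \emph{prime} if, in addition, $d(X)\ge6$ whenever $2\le|X|\le n-2$. A prime graph with $n\ge4$ is simple, since the ends of a double edge form a set with $d(X)\le4$.

\subsection{Detecting small cuts}

Let $W_X$ be the span of the vectors of the transitions at vertices of $X$, and put $\rho(X)=\dim W_X-|X|$. Inequality (\ref{bound}) below is a weak form of a formula of Bouchet \cite{Bc}.

\begin{lemma}
\label{cuts}Let $F$ be connected, and let $X$ range over the nonempty proper subsets of $V(F)$.
\begin{enumerate}
\item $F$ is 4-edge-connected if and only if $\rho(X)\ge1$ for all $X$.
\item If $F$ is 4-edge-connected and $d(X)=4$, then both sides of $\delta(X)$ induce connected graphs, and $\rho(X)=1$.
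\item Mutations preserve 4-edge-connectivity. If $F$ is 4-edge-connected and $\rho(X)=1$, then some sequence of mutations produces a graph with $d(X)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(X)=2k$. Let $X_1,\dots,X_p$ be the vertex sets of the components of $F[X]$, and $Y_1,\dots,Y_q$ those of $F-X$. Let $S$ be the span of the vectors $e(s)$ for single transitions $s$ at $X$. There are $2|X|+k$ edges incident on $X$. By Lemma \ref{incidence}, a set of these edges belongs to $S$ if and only if an even number of its members are incident on each $X_i$, and $\dim S=2|X|+k-p$.

A cut in $S$ has no edge inside any $Y_j$. So $S\cap U(F)$ lies in the span of the cuts $\delta(v)$, $v\in X$, and $\delta(Y_j)$, $1\le j\le q$. This span has dimension $|X|+q-1$, and each of these $\delta(v)$ belongs to $S$. As $\dim W_X=\dim S-\dim(S\cap U(F))$, we obtain
\begin{equation}
\rho(X)\ge1+k-p-q, \label{bound}
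\end{equation}
with equality if and only if every $X_i$ is joined to every $Y_j$ by an even number of edges.

If $k=1$, then $p=q=1$ and $\rho(X)=0$. If $F$ is 4-edge-connected, then at least four edges leave each $X_i$ and each $Y_j$, so $p,q\le k/2$. Assertions 1 and 2 follow. A mutation of a 4-edge-connected graph is connected by 2, and is then 4-edge-connected by 1 and Proposition \ref{invariance}.

Finally, suppose $F$ is 4-edge-connected and $\rho(X)=1$. Then exactly four edges leave each $X_i$ and each $Y_j$, and equality holds in (\ref{bound}). If $k>2$, these sets therefore form a ring $X_1,Y_1,X_2,Y_2,\dots$, after renumbering, with two edges between consecutive sets. Mutate at $\delta(Y_1\cup X_2)$, pairing each $X_1Y_1$ edge with an $X_2Y_2$ edge. The new edges join $X_1$ to $X_2$ and $Y_1$ to $Y_2$, so $d(X)$ decreases. Repeat until $d(X)=4$.
\end{proof}

\subsection{Reducing prime graphs}

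Let $t$ be a transition at an unlooped vertex $v$. The \emph{detachment} $F_t$ is obtained by deleting $v$ and merging each of the two pairs of edges specified by $t$ into one edge. The next lemma is the counterpart for 4-regular graphs of Bouchet's reduction theorem \cite{Bp}. For related work on generating highly connected regular graphs, see \cite{DFMP, DK}.

\begin{lemma}
\label{reduce}A prime graph $F$ with $n\ge6$ has a prime detachment.
\end{lemma}

\begin{proof}
Suppose not. Let $v$ be any vertex, and call its four distinct neighbors $1,2,3,4$. The detachment along $12|34$ is loopless and not prime. So $V(F)-v$ has a partition $X,Y$ with $|X|,|Y|\ge2$, crossed by at most four edges of the detachment. If $m$ edges of $F-v$ cross it, then in $F$ we have
\[
12\le d(X)+d(Y)=2m+4\le12.
\]
Hence $m=4$, $d(X)=d(Y)=6$, and neither merged edge crosses. We may assume $1,2\in X$ and $3,4\in Y$.

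Take the analogous partition $X',Y'$ for $13|24$. The four intersections $X\cap X'$, $X\cap Y'$, $Y\cap X'$ and $Y\cap Y'$ contain one neighbor of $v$ each. Submodularity of cut sizes in $F-v$ gives
\[
d(X\cap X')+d(Y\cap Y')\le4+4+2<12,
\]
so one of these two sets is a singleton. Likewise one of $X\cap Y'$ and $Y\cap X'$ is a singleton. The union of the two singletons is one of $X,Y,X',Y'$. Six edges leave it, so its two vertices are adjacent.

Thus of any two transitions at $v$, at least one pairs two adjacent neighbors. So at least two of the three do, and after renumbering, $1$ is adjacent to $2$ and $3$. Now take the partition $X'',Y''$ for $14|23$, with $1,4\in X''$. The neighbors $v,2,3$ of $1$ lie outside $X''$, so $d(X''-\{1\})\le6-3+1=4$. Since $F$ is prime, equality holds and $X''-\{1\}=\{4\}$. So $1$ is adjacent to $4$ as well.

We have shown that every vertex shares its closed neighborhood with another vertex. Group the vertices into classes according to their closed neighborhoods. Each class is a clique with at least two vertices. The closed neighborhood of $v$ has five vertices and is a union of classes, so it consists of the class of $v$ and at most one other. It is therefore a clique, and $F=K_5$, contrary to $n\ge6$.
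\end{proof}

\section{Proof of Theorem \ref{iso}}

Proposition \ref{invariance} gives one direction. For the other, suppose $M_\tau(F)\cong M_\tau(F')$. By Lemma \ref{triples}, some isomorphism preserves vertex triples. Every permutation of a vertex triple is induced by a permutation of the four half-edges. After renaming, then, $F$ and $F'$ have the same vertices, the same half-edges at each vertex, and the same matroid. We call two such graphs \emph{equivalent}.

Apply separations to both graphs until all components are 4-edge-connected. This process ends because each separation adds a component. As $\rho$ is additive over components, Lemma \ref{cuts} shows that the vertex sets of the components are now the minimal nonempty sets with $\rho(X)=0$. They are therefore the same in both graphs, and it suffices to prove the following.

\begin{proposition}
Equivalent 4-edge-connected graphs $F$ and $F'$ are related by mutations.
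\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, the two loops form the only transition whose vector is zero, so $F=F'$. Let $n\ge2$, so that there are no loops.

Call a mutation at a cut $\delta(v)$ a \emph{switch} at $v$. Together with the identity, the switches at $v$ are exactly the permutations of the half-edges at $v$ that fix all three transitions. They act transitively on these half-edges, and do not change the isomorphism type of the graph. We will use the following observation.

\begin{quote}
$(*)$ If $F$ and $F'$ have the same edges away from a vertex $v$, then they differ by at most a switch at $v$.
\end{quote}

Indeed, $F'$ arises from $F$ by a permutation $\pi$ of the half-edges at $v$. Since $\rho(V(F)-v)\ge1$, the transitions away from $v$ span the matroid. So each transition $t$ at $v$ lies in a relation $A\cup\{t\}$ of $F$ with $A$ away from $v$. Then $A\cup\{\pi t\}$ is a relation of $F'$, and hence of $F$, so $[\pi t]=[t]$. The three vectors at $v$ are distinct, because no two edges form a cut. Thus $\pi t=t$, which proves $(*)$.

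\medskip

\emph{Case 1: one of the graphs, say $F$, is not prime.} Choose a partition $X,Y$ of the vertices with $|X|,|Y|\ge2$ and $d(X)=4$. By Lemma \ref{cuts}, we may mutate $F'$ so that $d(X)=4$ in $F'$ too. The graphs have the same relations, so we may identify their vectors $[t]$ by a linear isomorphism of the spans. We have
\[
\dim(W_X\cap W_Y)=(|X|+1)+(|Y|+1)-n=2.
\]
Let $e_1,\dots,e_4$ be the edges of the cut in $F$. The classes of $e_1+e_2$, $e_1+e_3$ and $e_1+e_4$ lie in $W_X\cap W_Y$, because $F[X]$ and $F[Y]$ are connected. They are distinct and nonzero, because no two edges form a cut. So they are the three nonzero vectors of $W_X\cap W_Y$. The same holds in $F'$, and we number its cut edges so that each $e_1'+e_i'$ gives the same vector as $e_1+e_i$.

Form $F/Y$ by shrinking $F[Y]$ to one vertex, and call the half-edge of $e_i$ at this vertex $y_i$. Form $F'/Y$ in the same way, with $y_i$ on $e_i'$. As $F[Y]$ is connected, the cuts of $F/Y$ are exactly the cuts of $F$ with no edge in $F[Y]$. Hence $F/Y$ is 4-edge-connected, and $Q(F/Y)$ embeds in $Q(F)$. Under this embedding the transitions at $X$ keep their vectors, and those at the new vertex have the vectors $e_1+e_i$. The same is true of $F'/Y$, so the two smaller graphs are equivalent.

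By induction, mutations transform $F/Y$ into $F'/Y$. They remain mutations when $F[Y]$ is restored in place of the new vertex. They transform $F$ into the graph $H$ obtained from $F'[X]$ and $F[Y]$ by joining the $X$ half-edge of each $e_i'$ to the $Y$ half-edge of $e_i$. The same argument, applied to $F'/X$ and $F/X$, transforms $F'$ into $H$.

\medskip

\emph{Case 2: both graphs are prime, and $n\le5$.} If $n=2$, apply $(*)$. There is no simple 4-regular graph with $n=4$. So either $n=3$ and both graphs are doubled triangles, or $n=5$ and both are $K_5$.

Let $X$ be any set of two vertices if $n=3$, or of three vertices if $n=5$. Then $F[X]$ is a cycle and $F-X$ is connected. So the only even subgraphs that have degree two exactly at the vertices of $X$ are $F[X]$ and its complement. By Lemma \ref{relations}, $\sigma(F[X])$ is the only relation consisting of one transition at each vertex of $X$. Consequently $\sigma(F[X])=\sigma(F'[X])$.

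If $n=5$, every transition is used by a triangle. So the isomorphism $F\to F'$ that fixes the vertices also fixes the transitions, and is a product of switches. If $n=3$, use switches to make $F[X]$ and $F'[X]$ share one edge. They use the same transitions, so they share the other edge too, and $(*)$ applies at the third vertex.

\medskip

\emph{Case 3: both graphs are prime, and $n\ge6$.} By Lemma \ref{reduce}, choose a transition $t=\{s,s'\}$ at a vertex $v$ such that $F_t$ is prime. Let $a,b$ be the merged edges of $F_t$, and $a',b'$ those of $F'_t$.

Merging edges defines a linear surjection $GF(2)^{E(F)}\to GF(2)^{E(F_t)}$. Its kernel is spanned by $e(s)$ and $e(s')$, and it maps $U(F)$ onto $U(F_t)$. It therefore induces an isomorphism
\[
Q(F)/\langle[t]\rangle\cong Q(F_t).
\]
This isomorphism respects the vectors of the transitions away from $v$, and sends each of the other two transitions at $v$ to $a+b$. The same holds for $F'$, so $F_t$ and $F'_t$ are equivalent. Every component of $F'-v$ sends at least four edges to $v$, so $F'_t$ is connected. It is then 4-edge-connected, by Lemma \ref{cuts}.

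By induction, mutations transform $F_t$ into $F'_t$. Since $F_t$ is prime, they are all switches. After applying the same switches to $F$, we have $F_t=F'_t$.

Let $t'\ne t$ be a transition at $v$. As in the proof of $(*)$, there is a relation $A\cup\{t'\}$ with $A$ away from $v$. It holds in both $F$ and $F'$. So in $Q(F_t)$ the vectors of $A$ sum both to $a+b$ and to $a'+b'$, and $a+b+a'+b'$ is a cut of the prime graph $F_t$. If this cut were nonempty, it would consist of four edges at one vertex. But $a$ and $b$ have no common end, because $F$ is simple. Hence $\{a,b\}=\{a',b'\}$. So $F$ and $F'$ have the same edges away from $v$, and $(*)$ completes the proof.
\end{proof}

\section{Conclusion}

With Definition \ref{matroid} as the starting point, the transition matroid depends on no choices. An Euler system supplies a basis, and its interlacement matrix records coordinates in that basis. The circuit-nullity formula is the difference between the ranks of two incidence matrices. Since the matroid is the one defined in \cite{T}, the applications given there to the Martin polynomial and related graph and knot polynomials carry over unchanged.

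\end{document}
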